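\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{The extremal number of even cycles in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(Q_n,H)$ be the largest number of edges in an $H$-free subgraph of the $n$-dimensional hypercube. The problem of estimating $\ex(Q_n,C_{2\ell})$ goes back to Erd\H{o}s. In 1992, Chung proved the upper bound $n^{1/2+O(1/\ell)}2^n$ for even $\ell$, in which the constant $1/2$ is optimal. For large odd $\ell$, the best known exponent was $2/3+o(1)$. We close this gap by showing that $\ex(Q_n,C_{2\ell})=n^{1/2+\Theta(1/\ell)}2^n$ for both parities of $\ell$, and we extend the upper bound to all bipartite subdivisions with long paths. The proof is based on finding paths that can be rerouted after any few coordinates are forbidden. We also show that $\ex(Q_n,C_8)=\Theta(n^{3/4}2^n)$.
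\end{abstract}

\section{Introduction}

The \emph{hypercube} $Q_n$ is the graph on the subsets of $[n]=\{1,\dots,n\}$ in which two sets are adjacent if they differ in exactly one element. It has $n2^{n-1}$ edges. Given a graph $H$, the \emph{extremal number} $\ex(Q_n,H)$ is the maximum number of edges in a subgraph of $Q_n$ containing no copy of $H$. The study of these numbers was started by Erd\H{o}s \cite{E84}, who asked about even cycles, and cycles remain the most studied case.

For the cycles $C_4$, $C_6$ and $C_{10}$, the extremal number is a positive fraction of all edges. This is easy for $C_4$. It was proved for $C_6$ by Chung \cite{Ch92} and by Brouwer, Dejter and Thomassen \cite{BDT93}, and for $C_{10}$ by Grebennikov and Marciano \cite{GM25}. All other even cycles have extremal number $O(n^{a}2^n)$ for some $a<1$, and one would like to know how small $a$ can be. A standard random construction gives
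\begin{equation}\label{eq:lower}
\ex(Q_n,C_{2\ell})=\Omega\big(n^{\frac12+\frac{1}{4\ell-2}}2^n\big).
\end{equation}
Indeed, a cycle of length $2\ell$ changes at most $\ell$ coordinates, so each edge lies in $O(n^{\ell-1})$ such cycles. One keeps every edge with probability $cn^{-(\ell-1)/(2\ell-1)}$, for a small $c=c(\ell)>0$, and then deletes an edge from each surviving cycle. In the other direction, Chung \cite{Ch92} proved that for $k\geq 2$,
\begin{equation}\label{eq:chung}
\ex(Q_n,C_{4k})=O\big(n^{\frac12+\frac1{2k}}2^n\big).
\end{equation}
So for long cycles whose length is divisible by four, the exponent tends to $1/2$.

Whether the same is true for $C_{2\ell}$ with $\ell$ odd has remained open; see \cite{C10,T24} for a discussion. F\"uredi and \"Ozkahya \cite{FO09,FO11} were the first to obtain an exponent below $1$ for every odd $\ell\geq7$. For example, they showed that $\ex(Q_n,C_{14})=O(n^{6/7}2^n)$. Conlon \cite{C10} then reduced the problem to a Tur\'an problem for $3$-uniform hypergraphs. Using this reduction, Tomon \cite{T24} proved that $\ex(Q_n,C_{2\ell})=O(n^{2/3+\delta}2^n)$ with $\delta=O(\frac{\log \ell}{\ell})$, which is the best bound for large odd $\ell$ that we know of. The exponent $2/3$ is the limit of this approach. The reduction turns a subgraph of density $p$ into a $3$-uniform hypergraph with about $p^3n^3$ edges, and if $p$ is much smaller than $n^{-1/3}$, then these edges need not even share pairs of vertices. In this paper, we show that the exponent tends to $1/2$ in the odd case as well.

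\begin{theorem}\label{thm:cycles}
Let $k\geq 2$ and let $\ell\geq 4k-1$ be odd. Then
$$\ex(Q_n,C_{2\ell})=O\big(n^{\frac12+\frac1{2k}}2^n\big).$$
\end{theorem}

\noindent
Taking $k=\lfloor\frac{\ell+1}{4}\rfloor$, we get an exponent of at most $\frac12+\frac{2}{\ell-1}$ for every odd $\ell\geq 7$. By \eqref{eq:lower}, the error term is optimal up to an absolute constant factor. For $C_{14}$, the theorem gives $O(n^{3/4}2^n)$.

Our method is not limited to cycles. A \emph{subdivision} of a loopless multigraph is obtained by replacing its edges with internally disjoint paths, possibly of different lengths. In the ordinary Tur\'an problem, subdivisions with long even paths have nearly linear extremal number \cite{JS12}. In the hypercube, Axenovich, Martin and Winter \cite{AMW24} showed that many subdivisions have extremal number $o(n2^n)$. We prove that all long bipartite subdivisions appear at almost the same density as long cycles.

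\begin{theorem}\label{thm:subdivisions}
Let $k\geq 2$, and let $H$ be a bipartite subdivision of a loopless multigraph in which every edge is replaced by a path of length at least $12k-7$. Then
$$\ex(Q_n,H)=O\big(n^{\frac12+\frac1{2k}}2^n\big).$$
\end{theorem}

\noindent
Finally, we determine the order of magnitude for the shortest even cycle whose extremal number is $o(n2^n)$. Here \eqref{eq:lower} gives only the exponent $4/7$, and it is Chung's bound that turns out to be sharp.

\begin{theorem}\label{thm:C8}
$\ex(Q_n,C_8)=\Theta(n^{3/4}2^n)$.
\end{theorem}

\section{Preliminaries}

Implied constants may depend on the forbidden graph, but not on $n$. The \emph{length} of a path is its number of edges, and a \emph{$2$-path} is a path of length two. The elements of $[n]$ are called \emph{coordinates}. If $v\in V(Q_n)$ and $x\in[n]$, write $v\oplus x=v\triangle\{x\}$, and say that the edge between $v$ and $v\oplus x$ has \emph{direction} $x$. For $o\in V(Q_n)$ and $U\subset [n]$, let
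$$Q(o,U)=\{v\in V(Q_n): v\triangle o\subset U\}$$
be the subcube through $o$ spanned by the coordinates in $U$.

Let $G$ be a subgraph of $Q_n$, and let $S$ be any vertex of $Q_n$. The \emph{link} $G_S$ is the graph on $[n]$ in which distinct $x$ and $y$ are adjacent if
$$S\oplus x,\quad S\oplus x\oplus y,\quad S\oplus y$$
is a $2$-path of $G$. Every $2$-path of $Q_n$ lies in a unique cycle of length four, and $S$ is the fourth vertex of this cycle. Therefore, the $2$-paths of $G$ are in bijection with the pairs $(S,e)$, where $e\in E(G_S)$. Let $d=e(G)/2^{n-1}$ be the average degree of $G$, taken over all $2^n$ vertices. By convexity,
\begin{equation}\label{eq:count}
\sum_{S}e(G_S)=\sum_{w}\binom{d_G(w)}{2}\geq 2^{n-1}d(d-1).
\end{equation}

A path $z_0,z_1,\dots,z_m$ in $G_S$ has a \emph{lift} in $G$, namely the path
$$S\oplus z_0,\quad S\oplus z_0\oplus z_1,\quad S\oplus z_1,\quad\dots,\quad S\oplus z_{m-1}\oplus z_m,\quad S\oplus z_m$$
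of length $2m$. Similarly, a cycle of length $m$ in $G_S$ lifts to a cycle of length $2m$ in $G$. The only extremal result that we quote is the even cycle theorem of Bondy and Simonovits.

\begin{theorem}[\cite{BS74}]\label{thm:BS}
If $j\geq 2$, then every $C_{2j}$-free graph on $n$ vertices has at most $100jn^{1+1/j}$ edges.
\end{theorem}

If $G$ is $C_{4k}$-free, then all its links are $C_{2k}$-free, so \eqref{eq:count} and Theorem \ref{thm:BS} give \eqref{eq:chung}. This is Chung's argument.

\subsection{An overview of the proof}

A link may be bipartite, in which case it yields only cycles of length divisible by four. We therefore use two links. As in the work of F\"uredi and \"Ozkahya \cite{FO09,FO11}, we look for two cycles of length divisible by four that meet in exactly one edge, and then delete this edge. The difficulty is to stop the two cycles from meeting anywhere else. F\"uredi and \"Ozkahya do this by comparing upper and lower bounds on the number of cycles, which loses a power of $n$.

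We use instead a notion of robustness similar to that of Sudakov and Tomon \cite{ST22} from their work on tight cycles. They find a part of the line graph of a hypergraph in which connections are \emph{robust}, that is, they survive the deletion of any few coordinates. One can then build a path, delete its coordinates, and build the next path. The hypercube appears in \cite{ST22} only in a closing remark about Conlon's reduction. We skip the reduction and look for robust connections in the cube itself.

Call a $2$-path $uwv$ robust if, whichever few coordinates are forbidden, its link contains a path of prescribed odd length that avoids them and lifts to a path from $u$ to $v$. Such a lift leaves the subcube containing everything built so far, and returns to it only at its last step. So disjointness is automatic. As we only have to join the two ends of an edge of a link, we can replace the expanders of \cite{ST22} with Theorem \ref{thm:BS} and a sampling argument. This is done in Section \ref{sect:robust}, where we show that almost all $2$-paths are robust. Two robust $2$-paths with the same middle vertex and a common edge already give Theorem \ref{thm:cycles}.

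For Theorem \ref{thm:subdivisions}, we place the branch vertices in the neighborhoods of two adjacent vertices $w$ and $w'$. Any two of them are joined by a short path, but all these paths run through $w$ or $w'$. In Section \ref{sect:bypass}, we show that $w$ and $w'$ can be bypassed one after the other. We deduce both upper bounds in Section \ref{sect:finding}. Theorem \ref{thm:C8} is proved in Section \ref{sect:C8} by an algebraic construction.

\section{Robustness}\label{sect:robust}

In this section and the next, we fix integers $t\geq k\geq 2$. Say that an edge $xy$ of a graph $F$ is \emph{robust} if for every $j$ with $k\leq j\leq t$, there are $t+1$ internally disjoint paths of length $2j-1$ between $x$ and $y$ in $F$. The following lemma is a fixed-length relative of a lemma on admissible edges due to Kupavskii, Polyanskii, Tomon and Zakharov \cite{KPTZ22}, and uses a similar sampling argument.

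\begin{lemma}\label{lemma:robust}
There exists $C=C(t)$ such that every graph $F$ on $n$ vertices has at most $Cn^{1+1/k}$ edges that are not robust.
\end{lemma}

\begin{proof}
For $k\leq j\leq t$, let $E_j$ be the set of edges for which the condition fails with this value of $j$. Given $e=xy\in E_j$, take a maximal family of internally disjoint paths of length $2j-1$ between $x$ and $y$, and let $U_e$ be the set of their interior vertices. The family has at most $t$ members, so $|U_e|\leq t(2j-2)\leq 2t^2-2$. Also, $x,y\notin U_e$. By maximality, every path of length $2j-1$ between $x$ and $y$ meets $U_e$.

Let $R$ be a uniformly random subset of $V(F)$, and let $E'$ be the set of edges $e\in E_j$ such that $e\subset R$ and $U_e\cap R=\emptyset$. Each $e\in E_j$ belongs to $E'$ with probability at least $2^{-2t^2}$, so we can fix $R$ for which $|E'|\geq 2^{-2t^2}|E_j|$.

Suppose that $E'$ contains a cycle of length $2j$, and let $e$ be one of its edges. The rest of the cycle is a path of length $2j-1$ between the ends of $e$. All its vertices are in $R$, so it misses $U_e$, a contradiction. Hence, by Theorem \ref{thm:BS},
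$$|E_j|\leq 2^{2t^2}\cdot 100jn^{1+1/j}\leq 2^{2t^2}\cdot 100tn^{1+1/k}.$$
Summing over $j$, we see that $C=100t^22^{2t^2}$ suffices.
\end{proof}

Now let $G$ be a subgraph of $Q_n$, and let $uwv$ be a $2$-path of $G$. Write $u=S\oplus x$, $v=S\oplus y$ and $w=S\oplus x\oplus y$. For $j\geq 2$, a \emph{$j$-detour} of $uwv$ is the lift $P$ of a path $x=z_0,z_1,\dots,z_{2j-1}=y$ in $G_S$. Thus $P$ is a path of length $4j-2$ from $u$ to $v$. Let
$$Z(P)=\{z_1,\dots,z_{2j-2}\}$$
be its set of \emph{new coordinates}. Say that $uwv$ is \emph{robust in $G$} if $xy$ is a robust edge of $G_S$. Equivalently, for every $k\leq j\leq t$, it has $t+1$ $j$-detours whose sets of new coordinates are pairwise disjoint. In particular, for every $U\subset[n]$ of size at most $t$, one of these detours $P$ satisfies $Z(P)\cap U=\emptyset$.

Applying Lemma \ref{lemma:robust} to each of the $2^n$ links, we get the following.

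\begin{corollary}\label{cor:robust}
If $G$ is a subgraph of $Q_n$, then at most $Cn^{1+1/k}2^n$ of its $2$-paths are not robust in $G$.
\end{corollary}

The next lemma is what keeps our paths disjoint.

\begin{lemma}\label{lemma:subcube}
Let $uwv$ be a $2$-path whose vertices are in $Q(o,U)$. Let $j\geq 2$, and let $P$ be a $j$-detour of $uwv$ such that $Z(P)\cap U=\emptyset$. Then every interior vertex of $P$ lies in $Q(o,U\cup Z(P))\setminus Q(o,U)$.
\end{lemma}

\begin{proof}
With the notation above, $x,y\in U$ and $S\in Q(o,U)$. An interior vertex of $P$ is either $S\oplus z_i$ with $1\leq i\leq 2j-2$, or $S\oplus z_i\oplus z_{i+1}$ with $0\leq i\leq 2j-2$. So it differs from $S$ only in coordinates of $U\cup Z(P)$. As $2j-1\geq 3$, at least one of the coordinates in which it differs from $S$ belongs to $Z(P)$, and this coordinate is not in $U$.
\end{proof}

\section{Bypassing two vertices}\label{sect:bypass}

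A detour has even length. To join two vertices at odd distance, we start with a path $aww'b$ and replace $aww'$ with a detour. If $p$ is the vertex preceding $w'$ on this detour, we then replace $pw'b$ with a second detour. For this, $pw'b$ has to be robust. We ensure this by taking the first detour in a subgraph in which every edge has mostly robust extensions.

Let $G$ be a subgraph of $Q_n$, and fix a subcube $Q(o,U_0)$. Say that two distinct vertices $u,v\in Q(o,U_0)$ are \emph{$L$-linked} if the following holds. For every $U\supset U_0$ with $|U|+L\leq t$, there exist a set $U'\supset U$ with $|U'|\leq |U|+L$ and a path of length $L$ from $u$ to $v$ in $G$ whose interior vertices are in $Q(o,U')\setminus Q(o,U)$.

\begin{lemma}\label{lemma:linked}
For every positive integer $h$, there exists $K=K(h,t)$ such that the following holds. Let $G$ be a subgraph of $Q_n$ with at least $2Kn^{\frac12+\frac1{2k}}2^n$ edges. Then there exist a subcube $Q(o,U_0)$ with $|U_0|\leq 2h+1$ and disjoint sets $A,B\subset Q(o,U_0)$ of size $h$ with the following properties.
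\begin{enumerate}
\item If $L\equiv 2\pmod 4$ and $L\geq 4k-2$, then any two vertices of $A$ are $L$-linked, and so are any two vertices of $B$.
\item If $L\equiv 3\pmod 4$ and $L\geq 8k-5$, then every $a\in A$ and $b\in B$ are $L$-linked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon=\frac{1}{2h^2(t+7)}$, let $C$ be given by Lemma \ref{lemma:robust}, and choose $K>0$ such that $\frac1K+\frac{C}{K^2}\leq\epsilon^2$. Write $D=Kn^{\frac12+\frac1{2k}}$. Repeatedly delete vertices of degree less than $D$ from $G$. We lose at most $D2^n$ edges, so the remaining graph $G_1$ has at least $D2^n$ edges and minimum degree at least $D$.

Consider the following \emph{random walk} $v_0v_1v_2$ in $G_1$. Choose $v_1$ with probability proportional to its degree, and let $v_0$ and $v_2$ be independent uniformly random neighbors of $v_1$. Then each of $(v_0,v_1)$ and $(v_1,v_2)$ is a uniformly random ordered edge of $G_1$. Every outcome has probability
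$$\frac{1}{2e(G_1)d_{G_1}(v_1)}\leq\frac{1}{2D^22^n},$$
and each $2$-path corresponds to two outcomes. Also, $v_0=v_2$ with probability at most $\frac1D\leq \frac1K$. Therefore, Corollary \ref{cor:robust} shows that for every subgraph $F$ of $G_1$,
\begin{equation}\label{eq:walk}
\mathbb{P}\big(v_0=v_2,\text{ or }v_0v_1v_2\text{ is a $2$-path of $F$ that is not robust in }F\big)\leq \frac1K+\frac{Cn^{1+1/k}}{D^2}\leq\epsilon^2.
\end{equation}

Say that an ordered edge $(p,v)$ of $G_1$ is \emph{bad} if for more than $\epsilon d_{G_1}(v)$ neighbors $b$ of $v$, the walk $pvb$ is not a robust $2$-path of $G_1$. (The neighbor $b=p$ is counted here.) By \eqref{eq:walk} with $F=G_1$ and Markov's inequality, the proportion of bad ordered edges is at most $\epsilon$. Let $G_2$ be the graph we get from $G_1$ by deleting every edge that is bad in at least one of its two orders. We delete at most $2\epsilon e(G_1)$ edges, so the random walk uses a deleted edge with probability at most $4\epsilon$. Applying \eqref{eq:walk} with $F=G_2$, we get
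\begin{equation}\label{eq:walk2}
\mathbb{P}\big(v_0v_1v_2\text{ is a robust $2$-path of }G_2\big)\geq 1-4\epsilon-\epsilon^2\geq 1-5\epsilon.
\end{equation}

For every ordered $2$-path $aww'$ that is robust in $G_2$, fix $t+1$ of its $k$-detours in $G_2$ with pairwise disjoint sets of new coordinates. Let $M(a,w,w')$ be the set of vertices that immediately precede $w'$ on these detours. Say that a walk $aww'b$ in $G_1$ is \emph{good} if $aww'$ is a robust $2$-path of $G_2$, and $pw'b$ is a robust $2$-path of $G_1$ for every $p\in M(a,w,w')$.

\begin{claim}\label{claim:choice}
There exist an edge $ww'$ of $G_1$, neighbors $a_1,\dots,a_h$ of $w$, and neighbors $b_1,\dots,b_h$ of $w'$ such that $a_iwa_{i'}$ and $b_iw'b_{i'}$ are robust $2$-paths of $G_1$ for all $i\neq i'$, and $a_iww'b_{i'}$ is good for all $i,i'\in[h]$.
\end{claim}

\begin{proof}
Let $(w,w')$ be a uniformly random ordered edge of $G_1$. Given this edge, choose $a_1,\dots,a_h$ among the neighbors of $w$ in $G_1$, and $b_1,\dots,b_h$ among the neighbors of $w'$ in $G_1$, uniformly and independently. For $i\neq i'$, both $a_iwa_{i'}$ and $b_iw'b_{i'}$ are distributed as the random walk. By \eqref{eq:walk}, each of them fails to be a robust $2$-path of $G_1$ with probability at most $\epsilon^2$.

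The walk $a_iww'$ has the same distribution, so by \eqref{eq:walk2}, it is a robust $2$-path of $G_2$ with probability at least $1-5\epsilon$. Condition on such an outcome of $(a_i,w,w')$. If $p\in M(a_i,w,w')$, then $pw'$ is an edge of $G_2$, so $(p,w')$ is not bad. As $b_{i'}$ is still a uniformly random neighbor of $w'$, the walk $pw'b_{i'}$ fails to be a robust $2$-path of $G_1$ with probability at most $\epsilon$. There are at most $t+1$ choices for $p$, so $a_iww'b_{i'}$ is good with probability at least $1-(t+6)\epsilon$.

Altogether, the probability that some requirement fails is at most $h^2\epsilon^2+h^2(t+6)\epsilon\leq\frac12$.
\end{proof}

Take the vertices given by Claim \ref{claim:choice}, and set $A=\{a_1,\dots,a_h\}$ and $B=\{b_1,\dots,b_h\}$. The ends of a $2$-path are distinct, so $|A|=|B|=h$. The sets $A$ and $B$ lie in different classes of the bipartition of $Q_n$, so they are disjoint. Let $o=w$, and let $U_0$ be the set of directions of the edges $ww'$, $wa_i$ and $w'b_i$ for $i\in[h]$. Then $|U_0|\leq 2h+1$, and $Q(o,U_0)$ contains $A\cup B\cup\{w,w'\}$.

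It remains to check the two properties. Let $U\supset U_0$ be such that $|U|+L\leq t$.

For the first property, write $L=4j-2$, so that $k\leq j\leq t$. As $a_iwa_{i'}$ is robust, it has a $j$-detour $P$ with $Z(P)\cap U=\emptyset$. Here $|Z(P)|=2j-2\leq L$, so by Lemma \ref{lemma:subcube}, the path $P$ and the set $U'=U\cup Z(P)$ are as required. The same argument applies to $B$.

For the second property, write $L=4k+4j-5$, so that again $k\leq j\leq t$. Let $a\in A$ and $b\in B$. One of the $t+1$ detours fixed for $aww'$, say $P_1$, satisfies $Z(P_1)\cap U=\emptyset$. Let $p$ be the vertex preceding $w'$ on $P_1$, and let $U_1=U\cup Z(P_1)$. Then $|U_1|=|U|+2k-2\leq t$. Since $aww'b$ is good, $pw'b$ is robust, so it has a $j$-detour $P_2$ with $Z(P_2)\cap U_1=\emptyset$. Let $U'=U_1\cup Z(P_2)$, and note that
$$|U'|=|U|+(2k-2)+(2j-2)\leq |U|+L.$$
By Lemma \ref{lemma:subcube}, the interior of $P_1$, which includes $p$, lies in $Q(o,U_1)\setminus Q(o,U)$. In particular, the vertices of $pw'b$ are in $Q(o,U_1)$, and the same lemma shows that the interior of $P_2$ lies in $Q(o,U')\setminus Q(o,U_1)$. Therefore, following $P_1$ from $a$ to $p$, and then $P_2$ from $p$ to $b$, we never repeat a vertex. The resulting path has length $(4k-3)+(4j-2)=L$, and its interior is in $Q(o,U')\setminus Q(o,U)$.
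\end{proof}

\section{Finding cycles and subdivisions}\label{sect:finding}

We can now prove our upper bounds. For cycles, the results of Section \ref{sect:robust} are enough.

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Let $t=\ell$ and $j=\frac{\ell+1}{2}-k$, so that $k\leq j\leq t$. Let $G$ be a $C_{2\ell}$-free subgraph of $Q_n$, and let $d=e(G)/2^{n-1}$.

Suppose that some vertex $w$ has distinct neighbors $u_1,u_2,u_3$ such that both $u_1wu_2$ and $u_2wu_3$ are robust in $G$. Let $U$ be the set of directions of the three edges $wu_i$. Choose a $k$-detour $P_1$ of $u_1wu_2$ with $Z(P_1)\cap U=\emptyset$. The set $U_1=U\cup Z(P_1)$ has size $2k+1\leq t$, so we can also choose a $j$-detour $P_2$ of $u_2wu_3$ with $Z(P_2)\cap U_1=\emptyset$.

The vertices $w,u_1,u_2,u_3$ are in $Q(w,U)$. By Lemma \ref{lemma:subcube}, the interior of $P_1$ is in $Q(w,U_1)\setminus Q(w,U)$, and the interior of $P_2$ is outside $Q(w,U_1)$. Hence $P_1$, $P_2$ and $u_3wu_1$ form a cycle of length
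$$(4k-2)+(4j-2)+2=2\ell,$$
a contradiction.

Therefore, the robust $2$-paths with a given middle vertex $w$ are pairwise edge-disjoint, and there are at most $d_G(w)/2$ of them. So $G$ has at most $d2^{n-1}$ robust $2$-paths. By \eqref{eq:count} and Corollary \ref{cor:robust},
$$2^{n-1}d(d-1)\leq d2^{n-1}+Cn^{1+1/k}2^n.$$
This gives $d(d-2)\leq 2Cn^{1+1/k}$, that is, $d=O(n^{\frac12+\frac1{2k}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subdivisions}]
We may assume that $H$ has an edge. Call the vertices of the underlying multigraph \emph{branch vertices}. If one of the subdividing paths has length $L\equiv 0$ or $1\pmod 4$, declare its vertex at distance $4k-2$ from one end to be a branch vertex as well. This splits it into a path of length $4k-2$ and a path of length $L-4k+2\geq 8k-5$, where the latter number is $2$ or $3$ modulo $4$. After these changes, $H$ consists of branch vertices joined by internally disjoint paths of lengths $L_1,\dots,L_m$, and each $L_i$ satisfies the condition in one of the two parts of Lemma \ref{lemma:linked}.

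Let $h=|V(H)|$ and $t=2h+1+e(H)$, and let $K=K(h,t)$ be given by Lemma \ref{lemma:linked}. We show that every subgraph $G$ of $Q_n$ with at least $2Kn^{\frac12+\frac1{2k}}2^n$ edges contains $H$. Let $Q(o,U_0)$, $A$ and $B$ be as in the lemma. Fix a bipartition of $H$. Map the branch vertices of the first class injectively into $A$, and those of the second class injectively into $B$. The ends of an even path are in the same class, and the ends of an odd path are in different classes. So for every $i\in [m]$, the images of the ends of the $i$-th path are $L_i$-linked.

We embed the paths one by one. Suppose that the first $i-1$ paths are embedded inside $Q(o,U_{i-1})$, where $U_{i-1}\supset U_0$ and
$$|U_{i-1}|\leq 2h+1+L_1+\dots+L_{i-1}.$$
Then $|U_{i-1}|+L_i\leq t$. Hence, there exist $U_i\supset U_{i-1}$ with $|U_i|\leq |U_{i-1}|+L_i$ and a path of length $L_i$ between the prescribed ends whose interior is in $Q(o,U_i)\setminus Q(o,U_{i-1})$. This interior avoids the branch vertices and all earlier paths, so the process can continue. After $m$ steps, we have a copy of $H$.
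\end{proof}

\section{Avoiding cycles of length eight}\label{sect:C8}

The upper bound in Theorem \ref{thm:C8} is the case $k=2$ of \eqref{eq:chung}. The lower bound follows from the next theorem, as the largest color class has at least $\frac18n^{3/4}2^n$ edges.

\begin{theorem}\label{thm:coloring}
For $n\geq 2$, the edges of $Q_n$ can be colored with at most $4n^{1/4}$ colors such that there is no monochromatic $C_8$.
\end{theorem}

As in the hexagon-free colorings of Chung \cite{Ch92} and Conder \cite{Co93}, the color of an edge will be given by a sum over the elements of its lower end. We choose the summands so that the links of every color class are algebraically defined $C_4$-free graphs, in the spirit of \cite{W91}. An edge of a link consists of two edges of the cube, and each of them supplies one half of an equation over $\F_{q^2}$.

First, we check that it is enough to control the links.

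\begin{claim}\label{claim:shape}
Consider a cycle of length eight in $Q_n$ whose vertices all have size $m$ or $m+1$. Then there exist $S\subset[n]$ and distinct coordinates $x_1,x_2,x_3,x_4$, either all in $S$ or all outside $S$, such that the cycle is the union of the $2$-paths
$$S\oplus x_i,\quad S\oplus x_i\oplus x_{i+1},\quad S\oplus x_{i+1}$$
for $i=1,\dots,4$, with indices modulo $4$.
\end{claim}

\begin{proof}
Let $T_1,\dots,T_4$ be the vertices of size $m$ in cyclic order. The other vertices are the four sets $T_i\cup T_{i+1}$, and these are distinct. We have $|T_1\triangle T_3|\in\{2,4\}$.

Suppose first that $|T_1\triangle T_3|=2$, and let $S=T_1\cap T_3$. The set $T_2$ misses exactly one element of $T_1$ and exactly one element of $T_3$. If it missed an element of $S$, it would therefore contain both elements of $T_1\triangle T_3$. Then $T_1\cup T_2=T_1\cup T_3=T_2\cup T_3$, which is impossible. So $S\subset T_2$, and similarly $S\subset T_4$. Thus $T_i=S\cup\{x_i\}$ for some distinct $x_1,\dots,x_4\notin S$, as required.

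Now suppose that $T_1=R\cup\{a,b\}$ and $T_3=R\cup\{c,d\}$, where $a,b,c,d$ are distinct and not in $R$. Each of $T_2$ and $T_4$ consists of $R$, one element of $\{a,b\}$ and one element of $\{c,d\}$. They use different elements of $\{c,d\}$, as $T_1\cup T_2\neq T_1\cup T_4$. Likewise, they use different elements of $\{a,b\}$. So we may assume that $T_2=R\cup\{b,c\}$ and $T_4=R\cup\{a,d\}$. Then $S=R\cup\{a,b,c,d\}$ and $(x_1,x_2,x_3,x_4)=(a,b,c,d)$ are as required.
\end{proof}

\begin{claim}\label{claim:form}
For every prime power $q$, there is an $\F_q$-bilinear map $\Phi:\F_{q^2}\times\F_{q^2}\to\F_q$ such that $\Phi(z,z')=\Phi(z',z)=0$ implies $z=0$ or $z'=0$.
\end{claim}

\begin{proof}
Write $\bar z=z^q$ and $\Tr(z)=z+\bar z$. By the normal basis theorem, there is $\lambda\in \F_{q^2}$ such that $\lambda,\bar\lambda$ is a basis over $\F_q$. Let $\Phi(z,z')=\Tr(\lambda z\overline{z'})$. The trace is invariant under conjugation, so $\Phi(z',z)=\Tr(\bar\lambda z\overline{z'})$. If both values vanish, then $\Tr(\mu z\overline{z'})=0$ for every $\mu\in\F_{q^2}$. As the trace is not identically zero, this forces $z\overline{z'}=0$.
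\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coloring}]
Let $q$ be a power of two such that $n^{1/4}\leq q\leq 2n^{1/4}$, and let $\Phi$ be given by Claim \ref{claim:form}. As $n\leq q^4$, we can assign distinct labels
$$(\alpha_x,\beta_x,z_x)\in\F_q\times\F_q\times\F_{q^2}$$
to the coordinates $x\in[n]$. For $T\subset [n]$ and $y\notin T$, define
$$\chi(T,y)=\beta_y+\sum_{x\in T}\big(\alpha_x+\Phi(z_x,z_y)\big).$$
Color the edge between $T$ and $T\cup\{y\}$ with the pair $(|T|\bmod 2,\ \chi(T,y))$, and call $T$ its \emph{lower end}. This uses at most $2q\leq 4n^{1/4}$ colors.

Suppose that there is a monochromatic $C_8$. The sizes of the lower ends of its edges have the same parity. So at each vertex, the two edges of the cycle either both go up or both go down, and the cycle lies in two consecutive levels of the cube. Let $S$ and $x_1,\dots,x_4$ be given by Claim \ref{claim:shape}, and write $(\alpha_i,\beta_i,z_i)$ for the label of $x_i$.

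The cycle has two edges of direction $x_i$. Their lower ends are $S\cup\{x_{i-1}\}$ and $S\cup\{x_{i+1}\}$ if the four coordinates are outside $S$, and they are $S\setminus\{x_i,x_{i+1}\}$ and $S\setminus\{x_i,x_{i-1}\}$ otherwise. In both cases, one lower end is obtained from the other by exchanging $x_{i-1}$ and $x_{i+1}$. The two edges have the same color, so
\begin{equation}\label{eq:parallel}
\alpha_{i-1}-\alpha_{i+1}+\Phi(z_{i-1}-z_{i+1},z_i)=0\qquad\text{for }i=1,\dots,4.
\end{equation}
Adding the equations for $i=2$ and $i=4$, and then those for $i=3$ and $i=1$, we get
$$\Phi(z_1-z_3,z_2-z_4)=0\qquad\text{and}\qquad \Phi(z_2-z_4,z_3-z_1)=0.$$
By Claim \ref{claim:form}, either $z_1=z_3$ or $z_2=z_4$. Shifting the indices if necessary, we may assume that $z_1=z_3$. Then \eqref{eq:parallel} with $i=2$ gives $\alpha_1=\alpha_3$.

Finally, consider the two edges of the cycle at the vertex $S\oplus x_2$. Their directions are $x_1$ and $x_3$, and their lower ends are either equal or obtained from each other by exchanging $x_1$ and $x_3$. Since $(\alpha_1,z_1)=(\alpha_3,z_3)$, the sum in the definition of $\chi$ is the same for both edges. Their colors agree, so $\beta_1=\beta_3$ as well. But then $x_1$ and $x_3$ have the same label, a contradiction.
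\end{proof}

\section{Concluding remarks}

We proved that for every $\epsilon>0$, every fixed bipartite subdivision with sufficiently long paths is contained in each subgraph of $Q_n$ with $n^{1/2+\epsilon}2^n$ edges, provided $n$ is large. By \eqref{eq:lower}, the constant $1/2$ cannot be lowered for any graph that contains a cycle. Also, Theorem \ref{thm:coloring} and \eqref{eq:chung} show that the least number of colors needed to color the edges of $Q_n$ without a monochromatic $C_8$ is $\Theta(n^{1/4})$.

Our results do not give the exact exponent for any cycle of length at least $12$. For large $\ell$, its excess over $1/2$ is at least roughly $\frac{1}{4\ell}$, while the upper bounds are $\frac1\ell$ for even $\ell$ and roughly $\frac2\ell$ for odd $\ell$. Note that by \eqref{eq:count}, if \eqref{eq:chung} is sharp for some $k$, then there are $C_{2k}$-free graphs on $n$ vertices with $\Omega(n^{1+1/k})$ edges. Such graphs are known to exist for $k=3$, so $C_{12}$ is the natural next case. It would also be interesting to know whether the difference between the two parities is real, and the first test of this is $C_{14}$.

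\begin{problem}
Is it true that $\ex(Q_n,C_{12})=\Theta(n^{2/3}2^n)$ and $\ex(Q_n,C_{14})=\Theta(n^{3/4}2^n)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AMW24} M. Axenovich, R. Martin and C. Winter, On graphs embeddable in a layer of the hypercube and their extremal numbers, \emph{Ann. Comb.} 28 (2024), 1257--1283.

\bibitem{BS74} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{BDT93} A. E. Brouwer, I. J. Dejter and C. Thomassen, Highly symmetric subgraphs of hypercubes, \emph{J. Algebraic Combin.} 2 (1993), 25--29.

\bibitem{Ch92} F. R. K. Chung, Subgraphs of a hypercube containing no small even cycles, \emph{J. Graph Theory} 16 (1992), 273--286.

\bibitem{Co93} M. Conder, Hexagon-free subgraphs of hypercubes, \emph{J. Graph Theory} 17 (1993), 477--479.

\bibitem{C10} D. Conlon, An extremal theorem in the hypercube, \emph{Electron. J. Combin.} 17 (2010), R111.

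\bibitem{E84} P. Erd\H{o}s, On some problems in graph theory, combinatorial analysis and combinatorial number theory, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 1--17.

\bibitem{FO09} Z. F\"uredi and L. \"Ozkahya, On 14-cycle-free subgraphs of the hypercube, \emph{Combin. Probab. Comput.} 18 (2009), 725--729.

\bibitem{FO11} Z. F\"uredi and L. \"Ozkahya, On even-cycle-free subgraphs of the hypercube, \emph{J. Combin. Theory Ser. A} 118 (2011), 1816--1819.

\bibitem{GM25} A. Grebennikov and J. P. Marciano, $C_{10}$ has positive Tur\'an density in the hypercube, \emph{J. Graph Theory} (2025).

\bibitem{JS12} T. Jiang and R. Seiver, Tur\'an numbers of subdivided graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 1238--1255.

\bibitem{KPTZ22} A. Kupavskii, A. Polyanskii, I. Tomon and D. Zakharov, The extremal number of surfaces, \emph{Int. Math. Res. Not.} (2022).

\bibitem{ST22} B. Sudakov and I. Tomon, The extremal number of tight cycles, \emph{Int. Math. Res. Not.} (2022).

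\bibitem{T24} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, \emph{Adv. Comb.} (2024).

\bibitem{W91} R. Wenger, Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s, \emph{J. Combin. Theory Ser. B} 52 (1991), 113--116.

\end{thebibliography}

\end{document}
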